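\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Free Functional Inequalities on the Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Popescu's free transportation inequality for the modified Wasserstein distance on the circle by completing a square and interchanging two integrals. The argument doubles the constant, as he conjectured, and is sharp for the Haar measure. We also give short proofs of the accompanying Poincar\'e, HWI and Log-Sobolev inequalities.
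\end{abstract}
\maketitle

\section{Introduction}

On a Riemannian manifold, a probability measure with positive Bakry--\'Emery curvature satisfies the transportation, Log-Sobolev, HWI and Poincar\'e inequalities \cite{OV}. In the free versions of these statements, a logarithmic energy takes the place of entropy. On the real line, the first two go back to Biane and Voiculescu \cite{BV} and Biane \cite{B}, and all four are treated by Ledoux and Popescu in \cite{LP}.

On the circle $\T=\R/2\pi\Z$, the energy of a probability measure $\mu$ in a continuous real potential $Q$ is
\[
E_Q(\mu)=\int Q\,d\mu-\iint\log|e^{ix}-e^{iy}|\,\mu(dx)\mu(dy),
\]
and its unique minimizer \cite{ST} is denoted by $\mu_Q$. The curvature condition is now $Q''\ge\rho-1/2$. When it holds with $\rho>0$, Hiai, Petz and Ueda \cite{HPU1,HPU2} derived transportation and Log-Sobolev inequalities from random matrices. Another matrix proof of the former is in \cite{HP}. Popescu \cite{P} then introduced a modification $\W_2$ of the Wasserstein distance, which dominates the usual one, and proved for $C^3$ potentials that
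\begin{equation}\label{e:P}
\frac{\rho}{2}\,\W_2^2(\mu,\mu_Q)\le E_Q(\mu)-E_Q(\mu_Q)
\end{equation}
\cite[Theorem 6]{P}. He conjectured that $\rho/2$ can be replaced by $\rho$.

The proof in \cite{P} first solves a singular integral equation to see that $\mu_Q$ has full support. It then differentiates the variational characterization of $\mu_Q$, symmetrizes the resulting principal value integral, and uses the convexity of $-\log\sin$ along a monotone transport map. We replace this by the chain
\begin{equation}\label{e:chain}
E_Q(\mu)-E_Q(\mu_Q)=\sum_{n\ge1}\frac{|\hat\mu(n)-\hat\mu_Q(n)|^2}{n}
\ge\sum_{n\ge1}\frac{|\hat\mu(n)-\hat\mu_Q(n)|^2}{n^2}
\ge\rho\,\W_2^2(\mu,\mu_Q).
\end{equation}
The equality comes from completing a square. The last inequality is Fubini's theorem on the region between two distribution functions. The hypothesis on $Q''$ serves only to bound the density of $\mu_Q$ from below. No variational characterization, singular integral, displacement convexity or smoothing of $\mu$ is involved, and the constant obtained is the conjectured one.

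Several earlier results are close to \eqref{e:chain}. Inequalities for $W_1$ were deduced from the quadratic nature of the energy in \cite{MM,P2} and \cite[Section 10]{P}. Our lower bound for the density is that of \cite[Corollary 2]{P}, obtained here from a convolution of two nonnegative functions. Graham \cite{G} showed that the Wasserstein distance to the uniform measure equals a negative Sobolev norm, which gives the last step of \eqref{e:chain} for $Q\equiv0$. Lemma~\ref{l:W} extends his identity, as an inequality, to any reference density bounded below. For such densities Peyre \cite{Pe} has a comparison valid on manifolds. It concerns the usual distance and loses a factor $4$ in its square, so it does not yield \eqref{e:P}.

We also prove, with their original constants, the other three inequalities that \cite{P} derives from the curvature condition (Theorems 4, 7 and 8 there). For these the underlying ideas are those of \cite{P}. The gain in the HWI and Log-Sobolev inequalities is that we need no regularity of a transport map, and hence none of the approximation arguments taken there from \cite{HPU1,HPU2}.

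Section~\ref{S:2} fixes the notation. In Section~\ref{S:3} we compute the energy, and in Section~\ref{S:4} we bound $\W_2$. The inequalities are stated and proved in Section~\ref{S:5}.

\section{Preliminaries}\label{S:2}

Functions on $\T$ are viewed as $2\pi$-periodic functions on $\R$, and $\alpha(dx)=dx/2\pi$ is the Haar measure. The letters $\mu,\nu$ denote probability measures on $\T$. A measure is \emph{smooth} if its density with respect to $\alpha$ is. We put $\hat\mu(n)=\int e^{-inx}\mu(dx)$. Fourier coefficients and convolutions of functions are taken with respect to $\alpha$.

Let $L(x)=-\log|2\sin(x/2)|$, so that the kernel in $E_Q$ is $L(x-y)$. Since $L\ge-\log2$ and $L(0)=+\infty$, a measure of finite energy has no atoms. As $r\nearrow1$, the continuous functions
\[
-\frac12\log\Big(r+\frac1r-2\cos x\Big)=\frac12\log r+\sum_{n\ge1}\frac{r^n\cos nx}{n}
\]
increase to $L$. Monotone convergence gives $\int L\,d\alpha=0$, hence convergence in $L^1(\alpha)$, and
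\begin{equation}\label{e:L}
\hat L(n)=\frac1{2|n|}\quad(n\ne0),\qquad
\iint L(x-y)\,\mu(dx)\mu(dy)=\sum_{n\ge1}\frac{|\hat\mu(n)|^2}{n}\in[0,\infty].
\end{equation}

\section{Minimization of the energy}\label{S:3}

\begin{lemma}\label{l:E}
Let $Q$ be $C^2$ with $Q''\ge\rho-1/2$ and $\rho>0$. Then $\mu_Q\ge2\rho\,\alpha$, and for every $\mu$,
\begin{equation}\label{e:E}
E_Q(\mu)-E_Q(\mu_Q)=\sum_{n\ge1}\frac{|\hat\mu(n)-\hat\mu_Q(n)|^2}{n}.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier series of $Q$ converges absolutely. Integrating it against $\mu$ and adding \eqref{e:L}, we get
\begin{equation}\label{e:square}
E_Q(\mu)=\hat Q(0)-\sum_{n\ge1}n|\hat Q(n)|^2+\sum_{n\ge1}\frac{|\hat\mu(n)+n\hat Q(n)|^2}{n}.
\end{equation}
Put $\kappa=1/2-\rho$, which is nonnegative because $Q''$ has mean zero, and define
\[
u=1-2\kappa\log2+2(L+\log2)*(Q''+\kappa).
\]
Both factors of the convolution are nonnegative, so $u\ge1-2\kappa\log 2\ge1-2\kappa=2\rho$. Also $\hat u(0)=1$, and $\hat u(n)=-n\hat Q(n)$ for $n\ge1$ by \eqref{e:L}. Thus $u\alpha$ is a probability measure, and it is the only one for which the last sum in \eqref{e:square} vanishes. Hence $\mu_Q=u\alpha$ and \eqref{e:E} holds.
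\end{proof}

\section{The modified Wasserstein distance}\label{S:4}

Write $\bar\mu$ for the periodic lift of $\mu$ to $\R$, and $\bar\mu_a$ for its restriction to $[a,a+2\pi)$. Let $W_2$ be the usual quadratic Wasserstein distance on $\R$.

\begin{definition}[\cite{P}]
Call $(a,b)\in[0,2\pi]^2$ \emph{balanced} if $\bar\mu_a$ and $\bar\nu_b$ have the same mean. Then $\W_2(\mu,\nu)$ is the supremum of $W_2(\bar\mu_a,\bar\nu_b)$ over all balanced pairs, or $+\infty$ if there are none.
\end{definition}

Suppose that $\mu$ and $\nu$ have no atoms. Given $a,b$, define for $x,s\in\R$, using oriented integrals,
\begin{align*}
F(x)&=\int_a^x d\bar\mu, & X(s)&=\min\{x:F(x)\ge s\},\\
G(x)&=\int_b^x d\bar\nu, & Y(s)&=\min\{x:G(x)\ge s\}.
\end{align*}
These are the customary coordinates for transport on the circle \cite{DSS}. The function $F$ is continuous and nondecreasing, with $F(x+2\pi)=F(x)+1$. Therefore $F(X(s))=s$, the function $X$ is strictly increasing, and $X(s+1)=X(s)+2\pi$. The same holds for $G$ and $Y$. On $(0,1)$, $X$ and $Y$ are the quantile functions of $\bar\mu_a$ and $\bar\nu_b$, so they carry Lebesgue measure to these two measures. The only fact we need from optimal transport is the standard formula \cite[Section 2.2]{V}
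\begin{equation}\label{e:q}
W_2^2(\bar\mu_a,\bar\nu_b)=\int_0^1(Y-X)^2\,ds.
\end{equation}

The signed indicator of the region between the graphs of $F$ and $G$ is
\[
\chi(x,s)=\one_{s\le F(x)}-\one_{s\le G(x)}=\one_{X(s)\le x}-\one_{Y(s)\le x}.
\]
It is invariant under the translation $(x,s)\mapsto(x+2\pi,s+1)$. The strips $[0,2\pi)\times\R$ and $\R\times[0,1)$ are both fundamental domains for this translation, and $\chi$ has bounded support in each. So if $\Phi$ is continuous and has the same invariance, the integrals of $\Phi\chi$ over the two strips agree:
\begin{equation}\label{e:F}
\int_0^{2\pi}\!\int_{G(x)}^{F(x)}\Phi(x,s)\,ds\,dx=\int_0^1\!\int_{X(s)}^{Y(s)}\Phi(x,s)\,dx\,ds.
\end{equation}

Taking $\Phi=1$ shows that \emph{$(a,b)$ is balanced exactly when the periodic function $F-G$ has mean zero}. In particular, a balanced pair exists: take $a=b$ to be a zero of the continuous primitive of $\bar\mu-\bar\nu$ that has mean zero. It follows that $\W_2(\mu,\nu)\le4\pi$.

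\begin{lemma}\label{l:W}
If $\mu,\nu$ have no atoms and $\nu\ge m\alpha$ with $m>0$, then
\[
\frac m2\,\W_2^2(\mu,\nu)\le\sum_{n\ge1}\frac{|\hat\mu(n)-\hat\nu(n)|^2}{n^2}.
\]
Equality holds when $\nu=\alpha$ and $m=1$.
\end{lemma}

\begin{proof}
Fix a balanced pair and take $\Phi(x,s)=s-G(x)=G(Y(s))-G(x)$ in \eqref{e:F}. All difference quotients of $G$ are at least $m/2\pi$. Hence, whichever of $X(s)$ and $Y(s)$ is larger,
\[
\frac12\int_0^{2\pi}(F-G)^2\,dx=\int_0^1\!\int_{X(s)}^{Y(s)}\big(G(Y(s))-G(x)\big)\,dx\,ds\ge\frac m{4\pi}\int_0^1(Y-X)^2\,ds,
\]
with equality if $\nu=\alpha$ and $m=1$. The function $F-G$ has mean zero, and its other Fourier coefficients are $(\hat\mu(n)-\hat\nu(n))/(2\pi in)$. By Parseval's identity, the left side equals $\frac1{2\pi}\sum_{n\ge1}|\hat\mu(n)-\hat\nu(n)|^2/n^2$. Now use \eqref{e:q} and take the supremum over balanced pairs.
\end{proof}

\section{Transportation, Poincar\'e, HWI and Log-Sobolev inequalities}\label{S:5}

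\subsection{Transportation inequality}

The following statement contains \eqref{e:P}.

\begin{theorem}\label{t:T}
Let $Q$ be $C^2$ with $Q''\ge\rho-1/2$ and $\rho>0$. For every probability measure $\mu$ on $\T$,
\[
\rho\,\W_2^2(\mu,\mu_Q)\le E_Q(\mu)-E_Q(\mu_Q).
\]
\end{theorem}

\begin{proof}
If $\mu$ has an atom, the right side is infinite. Otherwise Lemma~\ref{l:E}, together with Lemma~\ref{l:W} for $\nu=\mu_Q$ and $m=2\rho$, gives \eqref{e:chain}.
\end{proof}

\begin{remark}
The case $Q\equiv0$, $\rho=1/2$, in which $\mu_Q=\alpha$, is Conjecture 1 of \cite{P}. Here the constant is optimal, because both inequalities in \eqref{e:chain} are equalities for $\mu=(1+\cos x)\alpha$.
\end{remark}

\subsection{Poincar\'e inequality}

As in \cite{P}, this follows from the lower bound on the density.

\begin{theorem}
Let $Q$ be $C^2$ with $Q''\ge\rho-1/2$ and $\rho>0$. For every smooth $f:\T\to\C$,
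\[
2\rho\iint\left|\frac{f(x)-f(y)}{e^{ix}-e^{iy}}\right|^2\alpha(dx)\alpha(dy)\le\int|f'|^2d\mu_Q-\left|\int f'\,d\mu_Q\right|^2.
\]
\end{theorem}

\begin{proof}
Put $y=x+t$ and apply Parseval's identity in $x$. Since $|e^{int}-1|^2/|e^{it}-1|^2=|\sum_{0\le j<|n|}e^{ijt}|^2$ has mean $|n|$, the double integral equals $\sum_{n\in\Z}|n||\hat f(n)|^2$. With $c=\int f'\,d\mu_Q$, this is at most
\[
\sum_{n\in\Z}n^2|\hat f(n)|^2\le\int|f'-c|^2\,d\alpha\le\frac1{2\rho}\int|f'-c|^2\,d\mu_Q.\qedhere
\]
\end{proof}

\subsection{HWI and Log-Sobolev inequalities}

\begin{definition}[\cite{HPU2,P}]
For a smooth measure $\mu$, let
\[
H_\epsilon\mu(x)=\int_{|\sin\frac{x-y}2|>\epsilon}\cot\frac{x-y}2\,\mu(dy),\qquad H\mu=\lim_{\epsilon\searrow0}H_\epsilon\mu,
\]
and define the free Fisher information by $I_Q(\mu)=\int(H\mu-Q')^2d\mu-\big(\int Q'\,d\mu\big)^2$.
\end{definition}

Because the kernel is odd, the density $f(y)$ of $\mu$ may be replaced by $f(y)-f(x)$ in $H_\epsilon\mu(x)$. The integrand is then bounded, so the limit is uniform in $x$. Oddness also gives $\int H_\epsilon\mu\,d\mu=0$, and therefore $I_Q(\mu)=\Var_\mu(H\mu-Q')$.

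The next proof follows the tangent line method of \cite{CE,LP,P}. We integrate the tangent inequality away from the diagonal, in the coordinates of Section~\ref{S:4}. In this way, all we need to know about $\mu_Q$ is that its energy is finite.

\begin{theorem}\label{t:H}
Let $Q$ be $C^2$ with $Q''\ge\rho-1/2$, where $\rho\in\R$. For every smooth $\mu$ and every $\nu$ of finite energy, in particular for $\nu=\mu_Q$,
\[
E_Q(\mu)-E_Q(\nu)\le\sqrt{I_Q(\mu)}\,\W_2(\mu,\nu)-\frac\rho2\,\W_2^2(\mu,\nu).
\]
\end{theorem}

\begin{proof}
Fix a balanced pair, and put $h=Y-X$ and $w=W_2(\bar\mu_a,\bar\nu_b)$. Then $h$ is bounded, $\int_0^1h=0$ and $\int_0^1h^2=w^2$. For $s\ne t$ in $(0,1)$, the numbers $p=X(s)-X(t)$ and $q=Y(s)-Y(t)$ lie both in $(0,2\pi)$ or both in $(-2\pi,0)$. On these intervals $L''(x)=1/(4\sin^2(x/2))\ge1/4$, so
\[
L(q)\ge L(p)-\tfrac12\cot(p/2)\,\big(h(s)-h(t)\big)+\tfrac18\big(h(s)-h(t)\big)^2.
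\]
Integrate over the symmetric set of $(s,t)\in(0,1)^2$ where $|\sin(p/2)|>\epsilon$. Exchanging $s$ and $t$ shows that the cotangent term contributes $-\int_0^1H_\epsilon\mu(X)\,h\,ds$. Both energies are finite, so $L(p)$ and $L(q)$ are integrable, and letting $\epsilon\searrow0$ gives
\[
\iint L(q)\,ds\,dt\ge\iint L(p)\,ds\,dt-\int_0^1H\mu(X)\,h\,ds+\frac{w^2}4.
\]
Adding the integral of $Q(Y)\ge Q(X)+Q'(X)h+(\rho/2-1/4)h^2$, we obtain
\[
E_Q(\mu)-E_Q(\nu)\le\int_0^1(H\mu-Q')(X)\,h\,ds-\frac\rho2w^2\le\sqrt{I_Q(\mu)}\,w-\frac\rho2w^2.
\]
The last step uses $\int_0^1h=0$ and the Cauchy--Schwarz inequality. Finally, let $w$ tend to $\W_2(\mu,\nu)$ along a sequence of balanced pairs.
\end{proof}

Since $\sqrt I\,w-\rho w^2/2\le I/(2\rho)$ for $\rho>0$, the Log-Sobolev inequality follows, as in \cite{OV}.

\begin{corollary}\label{c:LSI}
Let $Q$ be $C^2$ with $Q''\ge\rho-1/2$ and $\rho>0$. For every smooth $\mu$,
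\[
E_Q(\mu)-E_Q(\mu_Q)\le\frac1{2\rho}I_Q(\mu).
\]
\end{corollary}

\begin{remark}
The factor $2$ gained in Theorem~\ref{t:T} cannot be gained in Theorem~\ref{t:H} or Corollary~\ref{c:LSI}. For $Q\equiv0$, either improvement would give $2E_0\le I_0$, which is Conjecture 2 of \cite{P}. But for $\mu=(1+A\cos x+B\cos2x)\alpha$ we have $H\mu=A\sin x+B\sin2x$, and so
\[
E_0(\mu)=\frac{A^2}4+\frac{B^2}8,\qquad I_0(\mu)=\frac{A^2+B^2}2+\frac{A^2B}4.
\]
For $A=1/2$ and $B=-1/8$ the density is positive and $I_0(\mu)-2E_0(\mu)=-1/256$.
\end{remark}

\end{document}
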